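\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cN{{\mathcal N}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\p{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}
\newcommand\dv{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Burnett equations without Bobylev's instability]
{Stability and global existence for Burnett equations\\
without Bobylev's instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burnett equations are ill-posed for Maxwellian molecules and for hard
spheres. We show that this depends on the collision law. For the monatomic
cross-section $|v-v_*|^2b(\cos\theta)$, with or without angular cutoff, and for
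a diatomic Borgnakke--Larsen gas, the unmodified Burnett equations are linearly
stable at every wavelength. They have unique global solutions near a constant
state, and their linearization approximates the linearized Boltzmann equation
to second order, uniformly in time. In the monatomic case the proof rests on an
exact expression of the Dirichlet form in terms of that of Maxwellian molecules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the second order fluid approximation of the Boltzmann
equation
\begin{equation}\label{boltz}
f_t+v\cdot\nabla_xf=\eps^{-1}Q(f,f),\qquad x,v\in\RR^3,
\end{equation}
with Knudsen number $\eps>0$. For a monatomic gas,
\[
Q(f,f)=\int_{\RR^3}\int_{\mathbb S^2}B\,(f'f'_*-ff_*)\,d\sigma dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
If $\theta$ denotes the angle between $\sigma$ and $v-v_*$, the usual
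cross-sections are
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma b(\cos\theta),\qquad b\ge0,\qquad
0<\int_{\mathbb S^2}\theta^2b(\cos\theta)\,d\sigma<\infty .
\end{equation}
Hard spheres have $\gamma=1$. Inverse power laws have $\gamma<1$ and a
non-integrable $b$, and $\gamma=0$ is the case of Maxwellian molecules.

The Chapman--Enskog expansion of \eqref{boltz} gives the Euler equations at
order zero, the Navier--Stokes equations at order one, and the equations of
Burnett \cite{burnett,CC} at order two. In 1982, Bobylev \cite{bob82} found
that for Maxwellian molecules the Burnett equations amplify short waves at an
unbounded rate, so that their Cauchy problem is ill-posed. The computed
transport coefficients of hard spheres and of power potentials lead to the same
conclusion, see \cite{UVG,struchtrup}. The loss of hyperbolicity behind this
instability was analysed for general forces in \cite{bob06}.

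Much of the later work has therefore been devoted to changing the equations.
One may add higher order terms \cite{ZMC}, introduce relaxation \cite{JS} or
further moments \cite{ST}, change the hydrodynamic variables \cite{bob06}, or
exchange time and space derivatives \cite{soderholm}. The original equations
are generally regarded as unstable; see \cite{BAHA} for a recent instance. The
exceptions that we know concern relaxation models. Zheng and Struchtrup
\cite{ZS} showed that the Burnett equations of the ellipsoidal BGK model are
linearly stable for Prandtl numbers between $1$ and $5/4$; see also \cite{KK}
for the BGK model. This leaves the question whether Bobylev's instability is
present for every Boltzmann collision operator.

We answer this question in the negative, by means of the following two models.

\smallskip\noindent
{\bf (M)} The monatomic gas \eqref{kernel} with $\gamma=2$ and arbitrary $b$.
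This is the exponent of the very hard particles of \cite{EH}. It is the one for
which viscosity and heat conductivity are independent of the temperature.

\smallskip\noindent
{\bf (D)} A diatomic gas of Borgnakke--Larsen type \cite{BL,BDLP}. Here $f$
also depends on an internal energy $I>0$, and
\[
\int Q(f,f)\varphi\,dvdI=\iint ff_*\,
\mathbb E\big[\varphi(v',I')-\varphi(v,I)\big]\,dvdI\,dv_*dI_* .
\]
The expectation refers to the following random collision, which conserves
$v+v_*$. With probability $1-p$ it is elastic, $I$ and $I_*$ are unchanged,
and the direction $\sigma$ of $v'-v'_*$ has density $(1+\cos\theta)/4\pi$. With
probability $p$, $\sigma$ is uniform and the energy $\frac14|v-v_*|^2+I+I_*$ is
shared among its three terms according to the Dirichlet law with parameters
$(\frac32,1,1)$. We take $p=7/25$. The Prandtl number is then
$301/425\approx0.71$ and the ratio of bulk to shear viscosity is $2/3$, close
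to the values usually quoted for air.

\smallskip
To write the equations, set $E=|v|^2/2$, $c_v=3/2$ in case (M), and
$E=|v|^2/2+I$, $c_v=5/2$, $\gamma=0$ in case (D). Let $\mu=(2\pi)^{-3/2}e^{-E}$,
let $\la\cdot,\cdot\ra$ be the scalar product of $L^2(\mu)$, and let
\[
Lh=-\mu^{-1}\big(Q(\mu,\mu h)+Q(\mu h,\mu)\big).
\]
Its null space is $\cN=\operatorname{span}\{1,v_1,v_2,v_3,E\}$. Denote by $P$
the orthogonal projection on $\cN$, and put
\[
R=L^{-1}(1-P),\qquad \alpha=R(v_1^2),\qquad \beta=R(v_1E).
\]
The Navier--Stokes coefficients are $\eta=\la R(v_1v_2),v_1v_2\ra$,
$\nu=\la\alpha,v_1^2\ra\ge\frac43\eta$ and $\kappa=\la\beta,v_1E\ra$. At the
next order there appear the three numbers
\begin{equation}\label{g}
g_0=\la\alpha,v_1\beta\ra,\qquad g_1=\|\alpha\|^2,\qquad
g_2=c_v^{-1}\|\beta\|^2 .
\end{equation}
With $\tau=\eps\rho^{-1}T^{-\gamma/2}$, the Burnett equations for the density,
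velocity and temperature are
\begin{equation}\label{burnett}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&u_t+u\cdot\nabla u+\rho^{-1}\nabla(\rho T)
 =\tau T\big(\eta\Delta u+(\nu-\eta)\nabla\dv u\big)\\
&\hspace{3cm}+\tau^2T\big(g_1T\rho^{-1}\nabla\Delta\rho
 +(g_1-g_0)\nabla\Delta T\big)+R_1,\\
&c_v(T_t+u\cdot\nabla T)+T\dv u
 =\tau T\kappa\Delta T+\tau^2T^2(g_2-g_0)\Delta\dv u+R_2 .
\end{aligned}\right.
\end{equation}
In terms of the perturbation $U=(n,u,\vartheta)=(\rho-1,u,T-1)$, the remainders
$R_1,R_2$ are finite sums of terms
\begin{equation}\label{rem}
c\,\p U\p U,\qquad c\,\p U\p^2U,\qquad c\,\p U\p U\p U,
\end{equation}
with coefficients $c$ smooth in $\rho,T>0$. We recall in Section \ref{sCE} how
this form arises. The linearization at $U=0$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&n_t+\dv u=0,\\
&u_t+\nabla(n+\vartheta)=\eps\big(\eta\Delta u+(\nu-\eta)\nabla\dv u\big)
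 +\eps^2\nabla\Delta\big(g_1n+(g_1-g_0)\vartheta\big),\\
&c_v\vartheta_t+\dv u=\eps\kappa\Delta\vartheta+\eps^2(g_2-g_0)\Delta\dv u .
\end{aligned}\right.
\end{equation}
If $g_0$ lies strictly between $g_1$ and $g_2$, some waves of large wave vector
$k$ grow at a rate of order $\eps^2|k|^3$. This is Bobylev's instability. For a
monatomic gas, $(g_1,g_0,g_2)$ is proportional to the classical triple
$(\varpi_2,\varpi_3,\theta_2)$, which is $(2,3,45/8)$ for Maxwellian molecules
and about $(2.03,2.42,5.82)$ for hard spheres \cite{CC,struchtrup}.

Our first result is that the order is different for the two models above.

\begin{theo}\label{th1}
In case {\rm(M)}, for every $b$ satisfying \eqref{kernel}, and in case
{\rm(D)},
\begin{equation}\label{cond}
g_0<\min(g_1,g_2).
\end{equation}
\end{theo}

For the next statement we identify $U$ with
$n+u\cdot v+\vartheta(E-c_v)\in\cN$, and set
$|\hat U|_{\eps k}^2=(1+\eps^2|k|^2)|\hat n|^2+|\hat u|^2+|\hat\vartheta|^2$.

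\begin{theo}\label{th2}
In cases {\rm(M)} and {\rm(D)} there are $c,C>0$ such that, for $0<\eps\le1$,
the solution of \eqref{lin} with datum $U_0$ satisfies
\begin{equation}\label{decay}
|\hat U(t,k)|_{\eps k}\le
C\exp\Big(-\frac{c\,\eps|k|^2t}{1+\eps^2|k|^2}\Big)|\hat U_0(k)|_{\eps k},
\qquad t\ge0,\ k\in\RR^3 .
\end{equation}
If moreover $h$ solves $h_t+v\cdot\nabla_xh+\eps^{-1}Lh=0$ with
$h(0)=U_0-\eps R(v\cdot\nabla_xU_0)$, then
\begin{equation}\label{acc}
\sup_{t\ge0}\|Ph(t)-U(t)\|_{L^2(\RR^3)}\le C\eps^2\|U_0\|_{H^7(\RR^3)} .
\end{equation}
\end{theo}

The nonlinear problem is solved in
$X^m=H^{m+1}(\RR^3)\times H^m(\RR^3)^3\times H^m(\RR^3)$.

\begin{theo}\label{th3}
Consider case {\rm(M)} or {\rm(D)}, and fix $\eps>0$ and an integer $m\ge6$.
There are $\omega_0,C>0$ such that, if $\|U_0\|_{X^m}\le\omega_0$, the system
\eqref{burnett} has a global classical solution with datum $U_0$, and
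\[
\sup_{t\ge0}\|U(t)\|_{X^m}^2+\int_0^\infty\|\nabla U\|_{H^m}^2dt
\le C\|U_0\|_{X^m}^2,\qquad \lim_{t\to\infty}\|U(t)\|_{L^\infty}=0 .
\]
On each bounded time interval it is the only solution which is bounded in $X^m$
and has $\rho,T$ bounded away from zero.
\end{theo}

\begin{rema}
The theorems do not apply to inverse power laws or to hard spheres, and
{\rm(D)} is a model, so nothing is claimed about real air. The comparison
\eqref{acc} with the kinetic equation is proved only at the linear level.
\end{rema}

The difficulty in Theorem \ref{th1} is that, unlike $\eta$ and $\kappa$, the
numbers \eqref{g} are not extreme values of the Dirichlet variational problem,
so trial functions do not directly bound them. In case (M) we show that $L$ is
a tridiagonal matrix whose entries are linear in the eigenvalues of Maxwellian
molecules. Then $\alpha$ and $\beta$ are given by continued fractions, which
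can be estimated uniformly in $b$. The Fock representation that we use for the
algebra is classical; for its recent application to collision operators see
\cite{karlin1,karlin2}. Once \eqref{cond} is known, linear stability follows
from a symmetrization at each wave number, an idea found in \cite{soderholm}
for modified equations. The nonlinear estimates adapt the energy method of
Matsumura and Nishida \cite{MN}, in the form used for Korteweg fluids by
Hattori and Li \cite{HL}, to the third order coupling between $u$ and $T$.

Sections \ref{sM} and \ref{sD} prove Theorem \ref{th1} for the two models.
Section \ref{sCE} treats the expansion and proves Theorem \ref{th2}. Section
\ref{sloc} contains the basic energy inequality, uniqueness, and local
existence for a regularized system. Global existence is proved in Section
\ref{sglob}.

\section{The very hard cross-section}\label{sM}

A constant factor in $B$ multiplies $g_0,g_1,g_2$ by the same number. Hence in
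this section we may take $B=\frac12|v-v_*|^2b$ and assume
\begin{equation}\label{norm}
\int_{\mathbb S^2}b\,\mathsf c^2\mathsf s^2\,d\sigma=1,\qquad
\mathsf c=\cos\frac\theta2,\quad \mathsf s=\sin\frac\theta2 .
\end{equation}

\subsection{The Dirichlet form}

Let $\cS$ be the space of $\varphi$ such that $\sqrt\mu\varphi$ is a Schwartz
function. Equivalently, the Hermite coefficients of $\varphi$ decrease rapidly.
Put
\[
V=\frac{v+v_*}{\sqrt2},\qquad w=\frac{v-v_*}{\sqrt2},\qquad
\varphi^\sharp=\varphi(v)+\varphi(v_*).
\]
A collision fixes $V$ and replaces $w$ by $|w|\sigma$. The operator
\[
\Lambda F(V,w)=\int_{\mathbb S^2}b\,\big(F(V,w)-F(V,|w|\sigma)\big)d\sigma
\]
multiplies spherical harmonics of degree $\ell$ in $w$ by
$\Lambda_\ell=\int b\,(1-P_\ell(\cos\theta))d\sigma\in[0,C\ell^2]$, where
$P_\ell$ is the Legendre polynomial. Let $L_0$ be the linearized operator with
cross-section $b$. With scalar products in $L^2(\mu\otimes\mu)$ on the right,
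\begin{equation}\label{forms}
\la L_0\varphi,\psi\ra=\tfrac12\la\Lambda\varphi^\sharp,\psi^\sharp\ra,\qquad
\la L\varphi,\psi\ra=\tfrac12\la|w|^2\Lambda\varphi^\sharp,\psi^\sharp\ra .
\end{equation}
Both operators are continuous on $\cS$, symmetric and non-negative. On
$L^2(\mu)$, $L$ will mean the Friedrichs extension.

Let $\p_j^*=v_j-\p_j$ and $N=\sum_j\p_j^*\p_j$. We identify the polynomial
$F(\p^*)1$ with $F(z)$. Then $\p_j^*$ becomes $z_j$, $\p_j$ becomes
$\p/\p z_j$, and harmonic polynomials are unchanged. If $Y$ is harmonic and
homogeneous of degree $l$, the Burnett function $e_{n,l}$ is $|z|^{2n}Y$
divided by its norm. From $\Delta(|z|^{2n}Y)=2n(2n+2l+1)|z|^{2n-2}Y$ we get
\begin{equation}\label{lower}
\begin{gathered}
\big\||z|^{2n}Y\big\|^2=\|Y\|^2\prod_{j=1}^n2j(2j+2l+1),\\
\Delta e_{n,l}=2\sqrt{n(n+l+\tfrac12)}\;e_{n-1,l}.
\end{gathered}
\end{equation}
Moreover $Y_j^+=z_jY-|z|^2\p_jY/(2l+1)$ is harmonic, and
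\begin{equation}\label{grad}
\p_j(|z|^{2n}Y)=2n|z|^{2n-2}Y_j^++\frac{2n+2l+1}{2l+1}|z|^{2n}\p_jY .
\end{equation}
By the theorem of Wang Chang and Uhlenbeck \cite{WU}, see also \cite{bob88},
$L_0e_{n,l}=\lambda_{n,l}e_{n,l}$, where $\lambda_{0,0}=0$ and otherwise
\begin{equation}\label{eig}
\lambda_{n,l}=\int_{\mathbb S^2}b\,\big(1-\mathsf c^{2n+l}P_l(\mathsf c)
-\mathsf s^{2n+l}P_l(\mathsf s)\big)d\sigma .
\end{equation}

\begin{prop}\label{pjac}
For each $Y$ of degree $l$,
$Le_{n,l}=o_ne_{n-1,l}+d_ne_{n,l}+o_{n+1}e_{n+1,l}$, where
\[
d_n=(2n+2l+3)\lambda_{n,l}-l\lambda_{n,l-1},\qquad
o_n=\sqrt{n(n+l+\tfrac12)}\;\lambda_{n-1,l}.
\]
\end{prop}

\begin{proof}
Since $w_j=\p_{w_j}+\p_{w_j}^*$, we have
\[
|w|^2=\Delta_w+\Delta_w^*+2(N_V+N_w)+3-2N_V .
\]
The operator $\Lambda$ commutes with each term and with $\p_{V_j}$, and
\[
\Delta_w\varphi^\sharp=\tfrac12(\Delta\varphi)^\sharp,\qquad
(N_V+N_w)\varphi^\sharp=(N\varphi)^\sharp,\qquad
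\p_{V_j}\varphi^\sharp=2^{-1/2}(\p_j\varphi)^\sharp .
\]
Therefore \eqref{forms} gives
\begin{equation}\label{ident}
L=\tfrac12(L_0\Delta+\Delta^*L_0)+(2N+3)L_0-\sum_j\p_j^*L_0\p_j .
\end{equation}
By \eqref{lower}, the first term produces the entries $o_n$. The last term
commutes with $N$ and with rotations, so $e_{n,l}$ is an eigenfunction of it,
with eigenvalue $\sum_j\la L_0\p_je_{n,l},\p_je_{n,l}\ra$.

Now $\sum_j\|\p_je_{n,l}\|^2=2n+l$ and $\sum_j\|\p_jY\|^2=l\|Y\|^2$. By
\eqref{lower} and \eqref{grad}, the components of type $(n,l-1)$ contribute
$l(2n+2l+1)/(2l+1)$ to the first of these sums. Those of type $(n-1,l+1)$
contribute the rest. The eigenvalue is thus
\[
\frac{l(2n+2l+1)\lambda_{n,l-1}+2n(l+1)\lambda_{n-1,l+1}}{2l+1}
=l\lambda_{n,l-1}+2n\lambda_{n,l}.
\]
For $n\ge1$ we used here
$l\lambda_{n,l-1}+(l+1)\lambda_{n-1,l+1}=(2l+1)\lambda_{n,l}$, which is the
three term recurrence of $P_l$ inserted in \eqref{eig}. Subtracting from
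$(4n+2l+3)\lambda_{n,l}$ gives $d_n$.
\end{proof}

\subsection{Coercivity}

We use the following consequence of Theorem 1.1 of Baranger and Mouhot
\cite{BM}. If $B=\Phi(|v-v_*|)$, with $\Phi\ge0$ bounded below by a positive
constant for large arguments, then the Dirichlet form is at least
$c\|\varphi\|^2$ on $\cN^\perp$, for some $c>0$.

\begin{lemm}\label{lcoer}
There is $c>0$ such that $\la L\varphi,\varphi\ra\ge c\|(1+|v|)\varphi\|^2$ for
all $\varphi\perp\cN$ in the form domain. In particular $R$ and $v_jR$ are
bounded on $L^2(\mu)$, and $-\eps^{-1}L-ik\cdot v$ generates a contraction
semigroup.
\end{lemm}

\begin{proof}
Suppose first that $b=1/4\pi$, ignoring \eqref{norm}. Then
$|\lambda_{n,l}-1|\le4/(2n+l+2)$. Hence $d_n$ and $o_n$ differ by bounded
quantities from $2n+l+\frac32$ and $\sqrt{n(n+l+1/2)}$, which are the entries
of the multiplication by $|v|^2/2$. So $L-|v|^2/2$ is bounded, and the quoted
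spectral gap gives the estimate.

For general $b$ we have $\Lambda_\ell>0$ for $\ell\ge1$, and
$\liminf\Lambda_\ell\ge\int b\,d\sigma>0$ by Fatou's lemma. Thus $\Lambda$
dominates a positive multiple of the operator with constant $b$, and the
estimate follows from \eqref{forms}. It implies that the skew-symmetric
operator $ik\cdot v$ is $L$-bounded with relative bound zero, whence the last
assertion.
\end{proof}

\subsection{Continued fractions}

Set $q_j=\int b\,(1-\mathsf c^{2j}-\mathsf s^{2j})d\sigma$. For $j\ge2$,
\[
\delta_j=q_j-q_{j-1}
=\int b\,\mathsf c^2\mathsf s^2(\mathsf c^{2j-4}+\mathsf s^{2j-4})d\sigma
\quad\text{satisfies}\quad \tfrac12\delta_j\le\delta_{j+1}\le\delta_j .
\]
Together with \eqref{norm} and \eqref{eig}, this gives
\begin{equation}\label{q}
\begin{gathered}
q_1=0,\quad q_2=2,\quad q_3=3,\quad \tfrac72\le q_4\le4,\quad \delta_5\le1,\\
\lambda_{n,0}=q_n\ (n\ge1),\qquad \lambda_{n,1}=q_{n+1},\qquad
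\lambda_{n,2}=q_{n+1}+\tfrac32\delta_{n+2}.
\end{gathered}
\end{equation}
Fix $l\in\{1,2\}$ and write $\lambda_n=\lambda_{n,l}$. Since
$\lambda_{n,2}-\lambda_{n-1,2}=\frac12(3\delta_{n+2}-\delta_{n+1})\ge0$, we
have for both values of $l$ and all $n\ge1$
\begin{equation}\label{mono}
\lambda_{n-1}\le\lambda_n,\qquad \lambda_{n,l-1}\le\lambda_n,\qquad
d_n\ge(2n+l+3)\lambda_n>0 .
\end{equation}

\begin{lemm}\label{lcf}
There are positive numbers $t_n$, $n\ge1$, with
\begin{equation}\label{rec}
t_n=d_n-o_{n+1}^2/t_{n+1},
\end{equation}
such that $t_n\ge(n+K)\lambda_n$ whenever $K>0$ and
$K(K-l-\frac12)\le\frac32(n+1+K)$. The value $K=l+\frac52$ is allowed for all
$n\ge1$.
\end{lemm}

\begin{proof}
Solve \eqref{rec} downwards from $t^M_{M+1}=+\infty$. The condition on $K$
persists when $n$ increases. If it holds at $n$, and if
$t^M_{n+1}\ge(n+1+K)\lambda_{n+1}$, then \eqref{mono} gives
\begin{align*}
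\frac{t^M_n}{\lambda_n}&\ge2n+l+3-\frac{(n+1)(n+l+\frac32)}{n+1+K}\\
&=n+K+\frac32-\frac{K(K-l-\frac12)}{n+1+K}\ge n+K .
\end{align*}
With $K=l+\frac52$ this bounds every $t_n^M$ from below by a positive number
independent of $M$. It follows that $t_n^M$ decreases with $M$, and the limit
has the stated properties.
\end{proof}

Put $r_n=o_n/t_n$. For every allowed $K$,
\begin{equation}\label{rbound}
0\le r_n\le\frac{\sqrt{n(n+l+1/2)}}{n+K}.
\end{equation}
From now on, quantities without a tilde refer to $l=2$ and those with a tilde
to $l=1$. We define $t_0$ by \eqref{rec}.

\begin{lemm}\label{lnum}
For every $b$ satisfying \eqref{norm},
\begin{gather*}
19.6\le t_0\le19.73,\qquad 0.227\le r_1\le0.24,\qquad 0.273\le r_2\le0.389,\\
12.61\le\tilde t_1\le14,\qquad \tilde r_2\le0.263,\qquad \tilde r_3\le0.438 .
\end{gather*}
\end{lemm}

\begin{proof}
For $l=2$, \eqref{q} gives $\lambda_0=3$, $\lambda_1=\frac72$,
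$\frac{15}4\le\lambda_2\le\frac92$ and $\lambda_3\le\frac{11}2$. Hence
\begin{gather*}
d_0=21,\quad d_1=27.5,\quad d_2=11\lambda_2-6,\quad
d_3=13\lambda_3-2q_4\le64.5,\\
o_1^2=31.5,\qquad o_2=10.5,\qquad o_3^2=16.5\,\lambda_2^2 .
\end{gather*}
Since $7.5\,\lambda_2\le t_3\le d_3$, the recursion gives
\[
27\le8.8\,\lambda_2-6\le t_2\le11\lambda_2-6-\frac{16.5}{64.5}\lambda_2^2
\le38.4 .
\]
Then $23.4\le t_1=27.5-110.25/t_2\le24.7$. The first three bounds follow from
$t_0=21-31.5/t_1$, $r_1=\sqrt{31.5}/t_1$ and $r_2=10.5/t_2$.

For $l=1$ we have
\begin{gather*}
\tilde d_1=14,\qquad \tilde d_2=25,\qquad \tilde d_3=11q_4-3,\\
\tilde o_1=0,\qquad \tilde o_2^2=28,\qquad \tilde o_3^2=121.5,\qquad
\tilde o_4^2=22q_4^2 .
\end{gather*}
From $\tilde t_4\ge7.5\,q_4$ we get in turn
$\tilde t_3\ge\frac{121}{15}q_4-3\ge25.2$, $\tilde t_2\ge20.17$ and
$\tilde t_1\ge12.61$. This gives the remaining bounds.
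\end{proof}

\subsection{Proof of Theorem \ref{th1} in case (M)}

Take $Y=v_1^2-|v|^2/3$ for $l=2$ and $Y=v_1$ for $l=1$. Then
\[
(1-P)v_1^2=\sqrt{4/3}\;e_{0,2},\qquad (1-P)(v_1E)=\sqrt{5/2}\;e_{1,1}.
\]
Define
\[
x_0=1/t_0,\quad x_n=-r_nx_{n-1}\ (n\ge1),\qquad
y_1=1/\tilde t_1,\quad y_n=-\tilde r_ny_{n-1}\ (n\ge2).
\]
Any fixed $K$ is allowed in \eqref{rbound} for large $n$, so both sequences
decrease faster than any power. Proposition \ref{pjac} and \eqref{rec} show
that
\begin{equation}\label{ab}
\alpha=\sqrt{4/3}\sum_{n\ge0}x_ne_{n,2}\in\cS,\qquad
\beta=\sqrt{5/2}\sum_{n\ge1}y_ne_{n,1}\in\cS .
\end{equation}
Since $v_1=\p_1+\p_1^*$, formulas \eqref{lower} and \eqref{grad} give
\[
\la e_{n-1,2},v_1e_{n,1}\ra=\sqrt{\tfrac8{15}\,n},\qquad
\la e_{n,2},v_1e_{n,1}\ra=\sqrt{\tfrac8{15}(n+\tfrac52)},
\]
and the other products $\la e_{j,2},v_1e_{n,1}\ra$ vanish. Consequently
\[
g_1=\tfrac43\sum x_n^2,\qquad g_2=\tfrac53\sum y_n^2,\qquad
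g_0=\tfrac43x_0y_1S,
\]
where
\[
S=\sum_{n\ge1}\pi_n\Big(\sqrt n-\sqrt{n+\tfrac52}\;r_n\Big),\qquad
\pi_1=1,\quad \pi_{n+1}=r_n\tilde r_{n+1}\pi_n .
\]

Lemma \ref{lnum} gives $\pi_2\le0.0632$ and $\pi_3\le0.0108$. The first two
terms of $S$ are at most
\[
1-1.87\cdot0.227<0.576,\qquad 0.0632\,(1.415-2.12\cdot0.273)<0.053 .
\]
For $n\ge3$ we bound the $n$-th term by $a_n=\sqrt n\,\pi_n$. By
\eqref{rbound} with $K=l+\frac52$,
\[
\frac{a_{n+1}}{a_n}\le\frac{(n+1)(n+\frac52)}{(n+\frac92)^2}
\le\frac n{n+\frac92}\qquad(n\ge3).
\]
Thus $\frac72a_n\le(n+\frac72)a_n-(n+\frac92)a_{n+1}$, and summation gives
$\sum_{n\ge3}a_n\le\frac{13}7a_3<0.035$. Hence $S<0.664$, and
\begin{gather*}
\frac{g_0}{g_1}\le\frac{0.664\,t_0}{\tilde t_1(1+r_1^2)}
\le\frac{0.664\cdot19.73}{12.61\cdot1.051}<0.99,\\
\frac{g_0}{g_2}\le\frac45\cdot\frac{0.664\,\tilde t_1}{t_0}<0.4 .
\end{gather*}
This proves \eqref{cond}. \qed

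\section{The diatomic gas}\label{sD}

\subsection{The linearized operator}

We keep the notation $V,w,\varphi^\sharp$, and put $E_c=|w|^2/2+I+I_*$. Under
$\mu\otimes\mu$, the three terms of $E_c$ are independent Gamma variables of
shapes $\frac32,1,1$. Hence the average over inelastic collisions is the
conditional expectation $K_i$ given $(V,E_c)$. The average $K_e$ over elastic
collisions multiplies spherical harmonics in $w$ of degree $0$, $1$ and $\ge2$
by $1$, $\frac13$ and $0$ respectively. With $K=(1-p)K_e+pK_i$,
\[
L\varphi=\int\big[(1-K)\varphi^\sharp\big]\mu_*\,dv_*dI_*,\qquad
\la L\varphi,\psi\ra=\tfrac12\la(1-K)\varphi^\sharp,\psi^\sharp\ra .
\]
So $L$ is bounded, symmetric and non-negative. If $L\varphi=0$, then
$\varphi^\sharp$ depends only on $(V,E_c)$. This means that $\varphi$ is a
collision invariant, and so $\varphi\in\cN$, see \cite{BDLP}.

If $I$ is given the degree two, $K_e$ and $K_i$ preserve the polynomials of
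degree at most any given number. The same is then true of $L$ and $R$. Also,
$-\eps^{-1}L-ik\cdot v$ generates a contraction semigroup.

\subsection{Proof of Theorem \ref{th1} in case (D)}

We have $(1-P)v_1^2=A+\Pi$ and $(1-P)(v_1E)=B_1+B_2$, where
\[
A=v_1^2-\tfrac13|v|^2,\quad \Pi=\tfrac2{15}|v|^2-\tfrac25I,\quad
B_1=\tfrac12v_1(|v|^2-5),\quad B_2=v_1(I-1).
\]
These functions are orthogonal, with squared norms
$\frac43,\frac4{15},\frac52,1$. Introduce
\[
W_j=w_1w_j-\tfrac13\delta_{1j}|w|^2,\qquad Z=\tfrac12|w|^2-\tfrac37E_c,\qquad
X=w_1(I-I_*).
\]
They are orthogonal eigenfunctions of $1-K$, with eigenvalues $1$,
$p=\frac7{25}$ and $\frac{2+p}3=\frac{19}{25}$. Moreover
\[
\|W_1\|^2=\tfrac43,\qquad \sum_j\|W_j\|^2=\tfrac{10}3,\qquad
\|Z\|^2=\tfrac67,\qquad \|X\|^2=2 .
\]
Modulo functions of $(V,E_c)$, which are annihilated by $1-K$,
\[
A^\sharp\equiv W_1,\quad \Pi^\sharp\equiv\tfrac23Z,\quad
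\sqrt2B_1^\sharp\equiv\sum_jV_jW_j+\tfrac53V_1Z,\quad
\sqrt2B_2^\sharp\equiv X-V_1Z .
\]
Integrating in $(v_*,I_*)$ and using that the range of $L$ is orthogonal to
$\cN$, we see that $\RR A$, $\RR\Pi$ and $\operatorname{span}\{B_1,B_2\}$ are
invariant under $L$. The Dirichlet form then gives
\[
LA=\tfrac12A,\qquad L\Pi=\tfrac15\Pi,\qquad
\big(\la LB_i,B_j\ra\big)=
\begin{pmatrix}1&-1/10\\-1/10&11/25\end{pmatrix}.
\]
Therefore $\alpha=2A+5\Pi$ and $\beta=(120B_1+125B_2)/43$. Since
\[
\la A,v_1B_1\ra=\tfrac43,\quad \la A,v_1B_2\ra=0,\quad
\la\Pi,v_1B_1\ra=\tfrac23,\quad \la\Pi,v_1B_2\ra=-\tfrac25,
\]
we obtain
\[
g_0=\frac{470}{43}=\frac{20210}{1849}\ <\ g_2=\frac{20650}{1849}\ <\ g_1=12 .
\]
This proves \eqref{cond}. \qed

\begin{rema}
The same computation gives $\eta=2$, the bulk viscosity
$\nu-\frac43\eta=\frac43$, and $\kappa=\frac{425}{43}$. The Prandtl number is
$\frac72\eta/\kappa=\frac{301}{425}$. By continuity, \eqref{cond} and its
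consequences hold for all $p$ near $7/25$.
\end{rema}

\section{The Chapman--Enskog expansion}\label{sCE}

\subsection{Form of the equations}

We begin with the linear problem. After Fourier transformation and a rotation,
we may suppose $k=(\xi,0,0)$. With $z=-i\eps\xi$ the equation is
$\eps h_t=zv_1h-Lh$. Let $H_0$ be the inclusion of $\cN$ in $L^2(\mu)$, and
define for $j=1,2,3$
\begin{equation}\label{HG}
G_j=Pv_1H_{j-1},\qquad
H_j=R\Big(v_1H_{j-1}-\sum_{i=1}^{j-1}H_{j-i}G_i\Big).
\end{equation}
The $H_j$ take values in the domains of $L$ and of $v_1$. This follows from
Lemma \ref{lcoer} in case (M), and in case (D) their values are polynomials.
The linearized Burnett system is
\begin{equation}\label{linG}
\eps U_t=(zG_1+z^2G_2+z^3G_3)U .
\end{equation}
Here $G_1U$ has components $\big(u_1,(n+\vartheta,0,0),u_1/c_v\big)$, and
\[
H_1U=u_1\alpha+\vartheta\beta+u_2R(v_1v_2)+u_3R(v_1v_3).
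\]
By the symmetry of $R$ and parity in each $v_j$, we have for real $U,U'$
\begin{align*}
\la G_2U,U'\ra&=\nu u_1u_1'+\eta(u_2u_2'+u_3u_3')+\kappa\vartheta\vartheta',\\
\la G_3U,U'\ra&=\la v_1H_1U-H_1G_1U,H_1U'\ra\\
&=\big((g_0-g_1)\vartheta-g_1n\big)u_1'+(g_0-g_2)u_1\vartheta' .
\end{align*}
As $\la U,U'\ra=nn'+u\cdot u'+c_v\vartheta\vartheta'$, \eqref{linG} is the
Fourier transform of \eqref{lin}.

In the nonlinear problem, let $M$ be the local Maxwellian, $P_M$ the
corresponding macroscopic projection, and $L_Mg=-Q(M,g)-Q(g,M)$. The Burnett
equations are the conservation laws with the stress and heat flux of
$M+\eps f_1+\eps^2f_2$, where $P_Mf_j=0$ and
\begin{align*}
L_Mf_1&=-(1-P_M)(v\cdot\nabla_xM),\\
L_Mf_2&=Q(f_1,f_1)-(1-P_M)(\p_t^0+v\cdot\nabla_x)f_1 .
\end{align*}
As in \cite{CC}, $\p_t^0$ is evaluated from the Euler equations.

The function $f_1/M$ is linear in $\nabla U$, and its coefficients are
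combinations of rotated, translated and dilated copies of $\alpha,\beta$. By
the symmetry of $L_M$, the stress and heat flux of $f_2$ are obtained by
testing the right hand side of its equation against such copies. These
integrals are finite. Indeed $\alpha,\beta$ are polynomials in case (D). In
case (M) they belong to $\cS$ by \eqref{ab}, and $|w|^2\Lambda$ is continuous
on the corresponding space in $(v,v_*)$.

Each second order flux is thus the sum of a linear form in $\nabla^2U$ and a
quadratic form in $\nabla U$. By Galilean invariance and scaling, the
coefficients depend only on $(\rho,T)$, and do so smoothly. Hence all the
corrections to the Euler equations are of the type \eqref{rem}, except for
terms $c(\rho,T)\p^2U$ and $c(\rho,T)\p^3U$. The latter are determined by
linearization at the constant state $(\rho,0,T)$. That linearization is
\eqref{lin} for the relative perturbations, with velocities and lengths divided
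by $\sqrt T$ and with $\eps$ replaced by $\tau$. This gives \eqref{burnett}.

\subsection{Linear stability}

\begin{lemm}\label{llyap}
There is a Hermitian form $F_k$ on $\mathbb C^5$, equivalent to
$|\cdot|^2_{\eps k}$ uniformly in $\eps$ and $k$, such that every solution of
\eqref{lin} satisfies
\[
\frac d{dt}F_k(\hat U)\le-c\,\eps|k|^2|\hat U|^2 .
\]
\end{lemm}

\begin{proof}
Take $k=(\xi,0,0)$, omit the hats, and set $\zeta=\eps^2\xi^2$ and
\[
m_1=1+g_1\zeta,\qquad m_2=1+(g_1-g_0)\zeta,\qquad m_3=1+(g_2-g_0)\zeta .
\]
By Theorem \ref{th1}, each $m_j$ is comparable to $1+\zeta$. The components
$u_2,u_3$ decay at the rate $\eps\eta\xi^2$. The others satisfy
$n_t=-i\xi u_1$ and
\[
\p_tu_1=-i\xi(m_1n+m_2\vartheta)-\eps\nu\xi^2u_1,\qquad
c_v\vartheta_t=-i\xi m_3u_1-\eps\kappa\xi^2\vartheta .
\]
For $e=m_1|n|^2+|u|^2+c_v(m_2/m_3)|\vartheta|^2$ the oscillatory terms cancel,
and we get $e_t\le-c\eps\xi^2(|u|^2+|\vartheta|^2)$.

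Next let $J=\eps(1+\zeta)^{-1}\operatorname{Re}(i\xi n\bar u_1)$. Then
$|J|\le|n||u_1|$, and
\begin{align*}
J_t&=\frac{\eps\xi^2}{1+\zeta}\Big(|u_1|^2-m_1|n|^2
-m_2\operatorname{Re}(n\bar\vartheta)
-\eps\nu\operatorname{Re}(i\xi n\bar u_1)\Big)\\
&\le\eps\xi^2\big(-c|n|^2+C|u_1|^2+C|\vartheta|^2\big).
\end{align*}
We take for $F_k$ the sum of $e$ and a small positive multiple of $J$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Since $F_k(\hat U)\le C(1+\zeta)|\hat U|^2$, Lemma \ref{llyap} gives
\eqref{decay}. Put $h^a=\sum_{j=0}^3z^jH_j\hat U$. By \eqref{HG} and
\eqref{linG}, the terms of order at most three in $z$ cancel in
$\eps h^a_t-zv_1h^a+Lh^a$. The remaining terms have orders four to six, so
their norm is at most $C\zeta^2(1+\zeta)|\hat U|$. Moreover
\[
\|\hat h(0)-h^a(0)\|\le C\zeta(1+\zeta)^{1/2}|\hat U_0|,\qquad
\int_0^\infty|\hat U|\,dt\le\frac{C(1+\zeta)^{3/2}}{\eps\xi^2}|\hat U_0| .
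\]
The kinetic semigroup is a contraction, so Duhamel's formula yields
\[
\|\hat h(t)-h^a(t)\|\le C\zeta(1+\zeta)^{5/2}|\hat U_0|
\le C\eps^2(1+|k|)^7|\hat U_0| .
\]
As $Ph^a=\hat U$, Plancherel's theorem gives \eqref{acc}. \qed

\section{Uniqueness and local existence}\label{sloc}

A dilation of $t$ and $x$ reduces Theorem \ref{th3} to $\eps=1$. From now on
$\|\cdot\|$ is the norm of $L^2(\RR^3_x)$. The system \eqref{burnett} is the
case $\delta=0$ of
\begin{equation}\label{reg}
\mathcal P_UU+\delta\Delta^2U=(0,\Phi_1,\Phi_2),\qquad 0\le\delta\le1,
\end{equation}
where, for $Z=(r,y,\phi)$,
\[
\mathcal P_UZ=\begin{pmatrix}
r_t+u\cdot\nabla r+\rho\dv y\\
y_t-a_1\Delta y-a_2\nabla\dv y-k_1\nabla\Delta r-k_2\nabla\Delta\phi\\
\phi_t-a_3\Delta\phi-k_3\Delta\dv y
\end{pmatrix}.
\]
The $\Phi_j$ are sums of terms $c(U)\p U$ and terms \eqref{rem}. The $a_j$ and
$k_j$ are smooth positive functions of $(\rho,T)$. The positivity of $k_2$ and
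$k_3$ is exactly \eqref{cond}.

\subsection{The basic energy inequality}

Set
\[
\cE_U(Z)=\int\Big(\frac{k_1}\rho|\nabla r|^2+|y|^2
+\frac{k_2}{k_3}\phi^2\Big)dx,\qquad Y=(\nabla r,y,\phi).
\]

\begin{lemm}\label{len}
Assume $\|U\|_{W^{2,\infty}}+\|U_t\|_{L^\infty}\le\omega$, with $\omega$ small.
Let $Z$ be bounded in $H^6$ with $Z_t$ bounded in $H^2$, and let
$\mathcal P_UZ+\delta\Delta^2Z=(f_0,f_1,f_2)$. Then, with constants independent
of $\delta$,
\begin{multline*}
\frac d{dt}\cE_U(Z)+c\|\nabla(y,\phi)\|^2+c\delta\|\Delta Y\|^2\\
\le C\omega\|Y\|^2+C\|\nabla f_0\|\|\nabla r\|
+C\|(f_1,f_2)\|_{H^{-1}}\|(y,\phi)\|_{H^1}.
\end{multline*}
\end{lemm}

\begin{proof}
Multiply the gradient of the first equation by $k_1\rho^{-1}\nabla r$, the
second equation by $y$ and the third by $k_2k_3^{-1}\phi$, and integrate. Write
$\simeq$ for equality up to
$O(\omega)\big(\|Y\|^2+\|\nabla(y,\phi)\|^2\big)$. The transport term and the
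time derivatives of the weights are $\simeq0$. Integrating by parts,
\begin{align*}
\int\frac{k_1}\rho\nabla(\rho\dv y)\cdot\nabla r
&\simeq\int k_1\nabla r\cdot\nabla\dv y\simeq\int k_1\nabla\Delta r\cdot y,\\
\int k_2\nabla\Delta\phi\cdot y
&\simeq\int k_2\nabla\phi\cdot\nabla\dv y\simeq-\int k_2\phi\,\Delta\dv y .
\end{align*}
So the third order terms cancel in pairs. The second order terms give
\[
\int\big(a_1|\nabla y|^2+a_2(\dv y)^2+a_3k_2k_3^{-1}|\nabla\phi|^2\big)dx
\]
up to the same error. Finally, if $Y_j$ is a component of $Y$ and $\chi$ is its
weight, then
\begin{align*}
\int\chi Y_j\Delta^2Y_j
&\ge\int\chi|\Delta Y_j|^2-C\omega\|\Delta Y_j\|\|Y_j\|_{H^1}\\
&\ge c\|\Delta Y_j\|^2-C\omega\|Y_j\|^2 .
\end{align*}
For small $\omega$ the errors $C\omega\|\nabla(y,\phi)\|^2$ are absorbed.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{puniq}
Let $U,U'$ solve \eqref{burnett} on $[0,t_*]$, be bounded in $X^6$, and have
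density and temperature bounded away from zero. If $U$ is small in $X^6$, then
\[
\|(U-U')(t)\|_{X^0}\le C\|(U-U')(0)\|_{X^0},\qquad 0\le t\le t_* .
\]
\end{prop}

\begin{proof}
By the equation and $H^6\subset W^{4,\infty}$, $U$ satisfies the hypothesis of
Lemma \ref{len}. For $Z=U-U'$ we have $\mathcal P_UZ=(f_0,f_1,f_2)$ with
$f_0=-y\cdot\nabla n'-r\dv u'$. Hence $\|\nabla f_0\|\le C\|(r,y)\|_{H^1}$.

In $f_1,f_2$ we write
$\p U\p^2U-\p U'\p^2U'=\p U\p^2Z+\p Z\p^2U'$. Then the second derivatives of
$Z$ have coefficients of size $O(\omega)$ in $W^{1,\infty}$. The first
derivatives have coefficients bounded in $W^{1,\infty}$, and $Z$ itself has
bounded coefficients. Thus
\[
\|(f_1,f_2)\|_{H^{-1}}\le C\|Z\|+C\omega\|\nabla Z\|,
\]
where the last constant does not depend on $U'$. The first equation also gives
$\frac d{dt}\|r\|^2\le C\|r\|(\|Z\|+\|\nabla y\|)$. Lemma \ref{len} and Young's
inequality now yield
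\[
\frac d{dt}\big(\cE_U(Z)+\|r\|^2\big)\le C\|Z\|_{X^0}^2,
\]
and Gronwall's lemma applies.
\end{proof}

\subsection{Local existence for the regularized system}\label{ssloc}

For $\delta>0$, \eqref{reg} has the form $U_t+\delta\Delta^2U=\mathcal G(U)$.
For every $s\ge6$, the map $\mathcal G$ is Lipschitz from bounded subsets of
$H^s\cap\{\|U\|_{L^\infty}\le\frac12\}$ to $H^{s-3}$. The norm of
$e^{-\delta t\Delta^2}$ from $H^{s-3}$ to $H^s$ is at most
$C_\delta(1+t^{-3/4})$, which is integrable near zero.

The contraction principle therefore gives a local solution for data small in
$H^m$, and this solution can be continued as long as it remains small in $H^m$.
Iterating Duhamel's formula shows that it belongs to every $H^s$ for $t>0$. If
the datum belongs to every $H^s$, this holds continuously up to $t=0$.

\section{Global existence}\label{sglob}

Let $U$ be a smooth solution of \eqref{reg} on a time interval on which
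$\|U\|_{X^m}\le\omega$, with $\omega$ small. Since $m\ge6$, we have
$\|U\|_{W^{4,\infty}}+\|U_t\|_{L^\infty}\le C\omega$. Put
\[
D=\|\nabla U\|_{H^m},\qquad D'=\|\nabla U\|_{H^{m-1}} .
\]
All constants below are independent of $\delta$. We use the usual Moser
inequalities for products and compositions.

\subsection{Estimate of order zero}

Write \eqref{reg} as the linear system \eqref{lin}, with the extra term
$\delta\Delta^2U$ and a source $\Psi$. Then
\[
|\Psi|\le C(|U|+|\nabla U|)(|\nabla U|+|\nabla^2U|+|\nabla^3U|),
\]
so that $\|\Psi\|_{L^{6/5}}+\|\Psi\|\le C\omega D$. Let
$\cF=\int F_k(\hat U)\,dk$, which is equivalent to $\|U\|^2_{X^0}$. The extra
term contributes $-2\delta\int|k|^4F_k\,dk\le0$ to $\cF_t$. By the embedding
$L^{6/5}\subset\dot H^{-1}$, the source contributes at most
\[
C\int(1+|k|^2)|\hat\Psi||\hat U|\,dk
\le C\|\Psi\|_{L^{6/5}}\|\nabla U\|+C\|\Psi\|\|\nabla^2U\| .
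\]
Lemma \ref{llyap} therefore gives
\begin{equation}\label{e0}
\cF_t+c\|\nabla U\|^2\le C\omega D^2 .
\end{equation}

\subsection{Estimate of the highest order}

{\bf Step 1.} We apply Lemma \ref{len} to $Z=\p^\lambda U$, $|\lambda|=m$. The
gradient of $f_0$ is a sum of products $\p^jU\p^{m+2-j}U$ with $1\le j\le m+1$,
so that $\|\nabla f_0\|\le C\omega D$.

In $f_1,f_2$, the commutators consist of the terms $\p^ja_i\,\p^{m+2-j}U$ and
$\p^jk_i\,\p^{m+3-j}U$ with $1\le j\le m$. All of them are $O(\omega D)$ in
$L^2$, except $\p k_i\,\p^{m+2}U$. This one is $O(\omega D)$ in $H^{-1}$,
because $\|\p k_i\|_{W^{1,\infty}}\le C\omega$. Furthermore
\[
\|\p^\lambda\Phi_j\|_{H^{-1}}\le\|\Phi_j\|_{H^{m-1}}\le CD'+C\omega D .
\]
Hence $\cE_m=\sum_{|\lambda|=m}\cE_U(\p^\lambda U)$ satisfies
\begin{equation}\label{e1}
\frac d{dt}\cE_m+c\|\nabla^{m+1}(u,\vartheta)\|^2+c\delta\|\nabla^{m+3}n\|^2
\le C\omega D^2+CD'^2 .
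\end{equation}

{\bf Step 2.} To recover the dissipation of the density, let
\[
J_m=\sum_{|\lambda|=m-1}\int\p^\lambda u\cdot\nabla\p^\lambda n\,dx .
\]
We have $n_t=-\dv(\rho u)-\delta\Delta^2n$ and
$u_t=g_1\nabla\Delta n+G-\delta\Delta^2u$, where
\[
\|\dv(\rho u)\|_{H^{m-1}}\le CD',\qquad
\|G\|_{H^{m-2}}\le C\big(\|\nabla^{m+1}\vartheta\|+D'+\omega D\big).
\]
In $\frac d{dt}J_m$, the term $g_1\nabla\Delta n$ gives
$-g_1\sum\|\Delta\p^\lambda n\|^2$. After one integration by parts, the term
$G$ gives at most $C\|G\|_{H^{m-2}}\|\nabla^{m+1}n\|$, and the term
$\dv(\rho u)$ gives at most $CD'^2$. The terms containing $\delta$ are bounded
by $C\delta\|\nabla^mu\|\|\nabla^{m+3}n\|$. Therefore
\begin{equation}\label{e2}
\frac d{dt}J_m+c\|\nabla^{m+1}n\|^2
\le C\big(\|\nabla^{m+1}\vartheta\|^2+\delta\|\nabla^{m+3}n\|^2
+D'^2+\omega D^2\big).
\end{equation}

\subsection{A priori estimate and proof of Theorem \ref{th3}}

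Add to \eqref{e1} a small multiple $\iota$ of \eqref{e2}, and interpolate $D'$
between $\|\nabla U\|$ and $\|\nabla^{m+1}U\|$. This gives
\[
\frac d{dt}(\cE_m+\iota J_m)+c\|\nabla^{m+1}U\|^2
\le C\omega D^2+C\|\nabla U\|^2 .
\]
Next add a large multiple $C_1$ of \eqref{e0}. The functional
$\cE=C_1\cF+\cE_m+\iota J_m$ is equivalent to $\|U\|^2_{X^m}$. After fixing
$\omega$ small enough, we obtain
\begin{equation}\label{apriori}
\frac d{dt}\cE+cD^2\le0 .
\end{equation}

For $\delta>0$, let $U^\delta$ be the solution of Section \ref{ssloc} with
datum $e^{\delta\Delta}U_0$. If $\omega_0$ is small compared with $\omega$,
then \eqref{apriori} and continuity keep $\|U^\delta\|_{X^m}$ below $\omega/2$.
So $U^\delta$ is global, and it satisfies the energy bound of Theorem \ref{th3}
uniformly in $\delta$.

By the equation, $U^\delta_t$ is bounded in $L^\infty(\RR_+;H^{m-4})$. Along a
sequence $\delta\to0$, $U^\delta$ thus converges in $H^{m-1}_{loc}$, hence in
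$C^3_{loc}$, uniformly on bounded time intervals. The limit $U$ is a classical
solution of \eqref{burnett} with datum $U_0$, and it inherits the energy bound.

The function $\|\nabla U(t)\|^2$ is integrable and Lipschitz, so it tends to
zero. Since $\|U\|_{L^\infty}^2\le C\|\nabla U\|\|\nabla^2U\|$, the same is
true of $\|U(t)\|_{L^\infty}$. Uniqueness is given by Proposition \ref{puniq}.
\qed

\end{document}
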